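\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Imm}{\mathrm{Imm}}

\begin{document}

\title[A reflection argument for order one invariants]{A reflection argument for order one invariants of immersed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nowik's classification of order one invariants of null-homotopic immersions of a closed orientable surface into an aspherical orientable 3-manifold. The essential loop of immersions is a regular homotopy followed by its mirror image run backwards, and its two halves cancel.
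\end{abstract}

\maketitle

\section{Introduction}

The parity of the number of quadruple points in a regular homotopy of a sphere was studied by Max and Banchoff \cite{mb}, and was placed by Goryunov \cite{g} in a theory of local invariants. Nowik extended it to other surfaces and 3-manifolds in \cite{q}, and classified the finite order invariants of a closed orientable surface in $\R^3$ in \cite{o} (order one) and \cite{h} (higher order). In \cite{a} he treated null-homotopic immersions into an aspherical orientable 3-manifold. The main theorem there says that the jumps of an order one invariant may be prescribed at will, subject only to the local equations. Its proof is a reduction, by means of \cite{q}, to the corresponding theorem of \cite{o} for $\R^3$.

Here we prove this theorem directly (Theorem \ref{main}), with $\R^3$ as a special case rather than an input. One must show that the prescribed jumps add up to zero along every loop of immersions. Apart from loops with no jumps at all, there is only one generator to consider, and we represent it so that its jumps cancel in pairs. We never need to know which jumps occur, nor anything about the group defined by the local equations. The results we quote are the Smale--Hirsch Theorem and the list of singularities of codimension at most two.

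The plan of checking null-homotopic loops locally and then examining generators is that of \cite{mb,q,o,a}. Lemmas \ref{ball} and \ref{gen} are versions of steps in \cite{q,a}, and are proved again here. The use of symmetry also has a precedent, and the closest earlier argument is \cite[Proposition 2.1]{q}. There an odd power of the generator, for a sphere, is made of two regular homotopies exchanged by the antipodal map of $\R^3$, so that each quadruple point is counted twice. Our loop (Proposition \ref{loop}) differs in three ways. Its second half runs backwards, so the jumps cancel instead of doubling. It is itself a generator. And it deforms only a flat disc, so it can be inserted into any surface as it stands.

We also derive the local equations anew. One of them, (\ref{tq}) below, is printed in the 2005 preprint of \cite{a} without a transposition that the geometry requires. We prove the theorem with this transposition restored, and show at the end that it is false otherwise.

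\section{CE points and their symbols}\label{sym}

This section recalls the definitions of \cite{a}. Let $F$ be a closed connected oriented surface, $M$ a connected oriented aspherical 3-manifold, and $\A$ a regular homotopy class of null-homotopic immersions $F\to M$. The group $\pi=\pi_1(M)$ acts on the contractible universal cover $\hM$. The orientations give each sheet of an immersion a \emph{preferred side}. A closed oriented surface mapped into $\hM$ has a winding number about each point off its image, and this number drops by 1 when the point crosses a sheet into the preferred side.

A \emph{CE} is a self intersection of codimension one. In a transverse family with parameter $\lm$ it consists of $k$ sheets $\{v_j=0\}$, where
\begin{equation}\label{model}
v_1+\dots+v_k=\lm-q .
\end{equation}
Here $v_1,\dots,v_{k-1}$, together with $4-k$ of the variables $x,y$, are local coordinates on $M$, and there are four types:
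\[
\begin{array}{c|cccc}
 & E & H & T & Q\\ \hline
k & 2&2&3&4\\
q & x^2+y^2 & x^2-y^2 & x^2 & 0
\end{array}
\]
We \emph{co-orient} the CE by calling the side $\lm>0$ positive. For $E$ and $T$ this is always the side on which the small cell $\{v_1,\dots,v_k\ge0\}$ exists. For $H$ and $Q$ either side may be made positive, by negating $\lm$ and all the $v_j$.

Suppose that $i\in\A$ has a co-oriented CE at $p$. Choose a lift $\hat i:F\to\hM$ and a point $\hat p$ over $p$. The \emph{symbol} of the CE is $R^{g_1\ep_1,\dots,g_k\ep_k}_d$, where $R$ is the type and the other data are as follows.

(a) The $j$th sheet of $\hat i$ passes through $g_j\hat p$. We call $g_j\in\pi$ its \emph{label}.

(b) For $E,T,Q$, the sign $\ep_j$ is $-$ if $v_j>0$ is the preferred side of the $j$th sheet, and $+$ if not. For $H$ the rule is the opposite one.

(c) The \emph{degree} is $d=\sum_h d_h h\in\Z[\pi]$, where $d_h$ is the winding number of $\hat i$ about $h\hat p$ after the $k$ sheets have been pushed slightly into their preferred sides.

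(d) For $Q$, the sheets are numbered so that $\det(dv_1,dv_2,dv_3)>0$. Since $\sum dv_j=0$, this fixes their order up to an even permutation, and the order can be read from the $dv_j$ in any three given positions.

Let $\C_1$ be the set of symbols modulo permutations of the entries $g_j\ep_j$ (even ones for $Q$), and modulo multiplication of all of $g_1,\dots,g_k,d$ by one element of $\pi$, on the left or on the right. The class of the symbol in $\C_1$ does not depend on the choices made.

Let $I_0\subseteq\A$ be the space of stable immersions and $\G$ an Abelian group. An \emph{invariant} is a locally constant function $f:I_0\to\G$. Its \emph{jump} at a co-oriented CE is its value on the positive side minus its value on the negative side. The group $V_0$ consists of the constants. The group $V_1$ consists of those $f$ for which, at any immersion with two CEs, the jump at one is the same for both resolutions of the other. The injection $\mu_1$ of \cite{a} assigns to a class in $V_1/V_0$ its jump, regarded as a function $\C_1\to\G$. The work done in \cite{a} to define $\mu_1$ on all of $V_1$ is not needed for surjectivity, since our invariants will have the prescribed jumps by construction.

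\section{The local equations}

For a string $w$ of entries $g_j\ep_j$, let $\bar w$ be the string with all signs reversed, and $w'$ the string with the first two entries exchanged. Let $\Delta_1$ be the group of functions $\gamma:\C_1\to\G$ satisfying the following equations, in which each symbol stands for its value under $\gamma$:
\begin{gather}
H^w_d=-H^{\bar w}_d,\qquad Q^w_d=-Q^{\bar w'}_d,\label{rev}\\
E^w_d=H^w_d,\qquad T^w_d=T^{\bar w}_d,\label{cusp}\\
R^w_d+T^{w,g-}_d=R^w_{d-g}+T^{w,g+}_d\qquad(R=E,H),\label{et}\\
T^w_d+Q^{w,g-}_d=T^w_{d-g}+Q^{w',g+}_d,\label{tq}\\
\textstyle\sum_{m=0}^{9}Q^{w_m}_{d_m}=0.\label{qq}
\end{gather}
In (\ref{qq}), arbitrary entries $g_1\ep_1,\dots,g_5\ep_5$ are extended to all integer indices by $g_{l+5}=g_l$ and $\ep_{l+5}=-\ep_l$. The string $w_m$ consists of the $g_l\ep_l$ with $m<l\le m+4$, each in position $l$ mod 4. Given $d\in\Z[\pi]$, we put $d_m=d-g_m$ if $\ep_m=-$, and $d_m=d$ otherwise. These are the equations of \cite{a}, apart from the prime in (\ref{tq}).

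We use the following consequence of multijet transversality and the classification in \cite{hk} (see also \cite{g}). A path between stable immersions can be perturbed, with ends fixed, to a \emph{generic} path, which leaves $I_0$ only at finitely many transverse crossings of single CEs. Two generic paths which are homotopic with ends fixed are related by deformations through generic paths and by finitely many events of three kinds:
\begin{itemize}
\item two opposite crossings of the same CE appear or disappear;
\item two CEs at distinct points exchange their order;
\item the path passes a codimension two configuration $EH$, $TT$, $ET$, $HT$, $TQ$ or $QQ$, with the model given below.
\end{itemize}

Fix $\gamma\in\Delta_1$. For a generic path $J$ let $\gamma(J)$ be the sum of the values of $\gamma$ on the symbols of its CEs, each taken with sign $+$ if $J$ crosses to the positive side and with sign $-$ otherwise. Negating all the $v_j$ shows, by (\ref{rev}), that the choice of co-orientation for $H$ and $Q$ does not matter.

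\begin{prop}\label{hom}
$\gamma(J)$ depends only on the homotopy class of $J$ with ends fixed.
\end{prop}

\begin{proof}
The first two kinds of event do not change $\gamma(J)$, since resolving one CE does not change the symbol of another. For the third kind, define the labels and the degree $d$ of the configuration as for a CE. A nearby CE involving all the sheets has degree $d$. If it omits one sheet, labeled $g$, then it has degree $d-g$ if it lies on the preferred side of that sheet, and degree $d$ otherwise. The first five models have parameters $\lm,s$, and we compare the two paths on which $\lm$ increases, with $s>0$ and with $s<0$.

\smallskip
$EH$, $TT$: The models are $v_1+v_2=\lm+sx-x^3-y^2$ and $v_1+v_2+v_3=\lm+sx-x^3$. For $s<0$ there are no CEs. For $s>0$ there is one at each critical point of $sx-x^3$. Comparison with (\ref{model}) gives the sums $E^w_d+H^{\bar w}_d$ and $T^w_d-T^{\bar w}_d$ respectively, and these vanish by (\ref{rev}) and (\ref{cusp}).

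\smallskip
$ET$, $HT$, $TQ$: The model is (\ref{model}) for $R=E,H,T$ respectively, with an extra sheet $x=s$. Let this sheet have label $g$ and preferred side $x>s$. At $\lm=0$ we cross $R^w_d$ if $s>0$, and $R^w_{d-g}$ if $s<0$. The only other CE is at $\lm=s^2$, $x=s$. Near it the extra sheet is the zero set of $v_{k+1}=x^2-s^2$, and
\[
v_1+\dots+v_{k+1}=(\lm-s^2)-(q-x^2).
\]
The side $v_{k+1}>0$ is the preferred one exactly when $s>0$. So the second CE contributes the following:
\[
\begin{array}{c|ccc}
 & R=E & R=H & R=T\\ \hline
s>0 & T^{w,g-}_d & -T^{w,g+}_d & Q^{w,g-}_d\\[2pt]
s<0 & T^{w,g+}_d & -T^{w,g-}_d & Q^{w',g+}_d
\end{array}
\]
For $R=H$ we have negated the equation to bring it to the form (\ref{model}). This reverses the direction of crossing and all the signs, and the first two signs then agree with $w$ by rule (b). For $R=T$ we have ordered $w$ so that rule (d) holds for $s>0$. The order for $s<0$ is then the opposite one, because $\det(dv_1,dv_2,dv_3)=-2x\det(dv_1,dv_2,dx)$ changes sign with $x=s$. The two paths thus give equal sums, by (\ref{et}) and (\ref{tq}).

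\smallskip
$QQ$: There are five sheets $\{u_j=0\}$, any three of them transverse, with $u_j>0$ on the preferred side. We may replace the $u_j$ by their linear parts, which changes neither the cyclic order of the CEs around the configuration nor their symbols. As in \cite{o}, we use the two linear relations among the $du_j$. They give an identity $\sum u_jb_j=c$, where $b_1,\dots,b_5\in\R^2$ are pairwise independent and $c\in\R^2$ is the parameter. The four sheets other than the $j$th meet exactly when $c\in\R b_j$.

List the ten vectors $\pm b_j$ counterclockwise as $\beta_l$, $l\in\Z/10$. Number the sheets mod 5 so that $\beta_l=-\ep_lb_l$ with $\ep_l=\pm$, and put $v_l=-\ep_lu_l$. Then $\sum_{l=m}^{m+4}v_l\beta_l=c$ for every $m$, and hence
\[
\sum_{l=m+1}^{m+4}\det(\beta_m,\beta_l)\,v_l=\det(\beta_m,c).
\]
The coefficients are positive. So this is the model (\ref{model}) for the counterclockwise crossing of the ray through $\beta_m$, and the signs of that quadruple point are the $\ep_l$. At the quadruple point $v_m>0$, so its degree is $d_m$. Shifting the indices by 5 negates all the $v_l$, so we may assume that $w_0$ is ordered according to rule (d). Then so is every $w_m$, since consecutive strings have the same $v_l$ in three positions. The sum around the configuration is therefore the left side of (\ref{qq}).
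\end{proof}

\section{The reflected regular homotopy}\label{refl}

The Smale--Hirsch Theorem \cite{s,hi} (see \cite{em} for the parametric and relative form) states that the differential is a weak homotopy equivalence from the space of immersions of a compact surface in a 3-manifold to the space of monomorphisms of their tangent bundles. The same holds for maps prescribed along the boundary of the surface.

Let $U\subseteq\R^3$ be the open ball of radius 2 about the origin, and $D$ the closed unit disc in the plane $z=0$. Let $X$ be the space of immersions $u:U\cap\{z=0\}\to U$ which agree with the inclusion $\iota$ outside $D$. With $n$ the unit normal on the preferred side, $u$ has a frame $(u_x,u_y,n):D\to GL_3^+$. Take its orthogonal part in the polar decomposition, and lift it from $SO_3$ to the unit quaternions. This gives a map
\[
\tilde u:(D,\pa D)\to(S^3,1).
\]
By the Smale--Hirsch Theorem, $u\mapsto\tilde u$ is a weak homotopy equivalence $X\to\Omega^2S^3$. So $\pi_1(X,\iota)=\Z$, and the class of a loop is the degree of the associated map $(D\times[0,1])/\pa\to S^3$.

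Let $\rho(x,y,z)=(-x,y,z)$. The \emph{mirror image} of $u\in X$ is $u^*=\rho\circ u\circ\rho\in X$. Its frame at a point $a$ is the frame of $u$ at $\rho(a)$, conjugated by $\rho$. In particular $\rho$ carries the preferred side of $u$ to that of $u^*$. Conjugation by $\rho$ is the same as conjugation by the half turn $-\rho$ about the $x$ axis, so
\begin{equation}\label{conj}
\widetilde{u^*}=\sigma\circ\tilde u\circ\rho,\qquad\text{where }\ \sigma(\xi)=\mathbf{i}\,\xi\,\mathbf{i}^{-1}.
\end{equation}
Let $S\subseteq S^3$ be the equator lying in the span of $1,\mathbf i,\mathbf j$. Since $\sigma(\mathbf k)=-\mathbf k$, the map $\sigma$ exchanges the two closed hemispheres $S_+,S_-$ bounded by $S$.

Now take a radius of $D$, insert in its interior one small curl lying in a vertical plane, and rotate the resulting curve about the $z$ axis. This gives $\kappa\in X$ with $\kappa^*=\kappa$. It is stable, its self intersection being one circle of transverse double points. (It is a disc carrying a ``ring'', in the terminology of \cite{q}.)

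\begin{prop}\label{loop}
There is a generic path $K$ in $X$ from $\iota$ to $\kappa$ such that the loop $L$, which follows $K$ and then follows $K^*$ backwards, generates $\pi_1(X,\iota)$.
\end{prop}

\begin{proof}
At the point with polar coordinates $(r,\theta)$, the orthogonal part of the frame of $\kappa$ is a rotation about the horizontal axis $(-\sin\theta,\cos\theta,0)$. Its angle $\alpha(r)$ follows the tangent of the curled radius, so $\alpha(1)=0$ and $\alpha(0)=\pm2\pi$. Thus
\[
\tilde\kappa=\cos\tfrac{\alpha}{2}+\sin\tfrac{\alpha}{2}\,(-\mathbf i\sin\theta+\mathbf j\cos\theta),
\]
which maps $D/\pa D$ to the equator $S$ with degree $\pm1$.

Choose a homotopy $h_t:(D,\pa D)\to(S_+,1)$ from the constant map to $\tilde\kappa$. By the weak equivalence, there is a path $K$ from $\iota$ to $\kappa$ such that $\widetilde{K_t}$ is homotopic to $h_t$ with ends fixed. We perturb $K$ to be generic. This can be done within $X$, since the fixed part of the disc is embedded. Then $K^*$ is also a generic path from $\iota$ to $\kappa$, and by (\ref{conj}) it corresponds to the homotopy $\sigma\circ h_t\circ\rho$, which lies in $S_-$.

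Up to homotopy, the map associated to $L$ consists of these two homotopies. The first covers $S_+$ with degree $\pm1$, because its boundary covers $S$ with degree $\pm1$. The second misses the interior of $S_+$. The total degree is therefore $\pm1$.
\end{proof}

\section{Order one invariants}

Let $P\to M$ be the bundle of positively oriented frames. Choose a metric on $M$ and a positive trivialization of $TF\oplus\R$. The differential and unit normal of an immersion $i$ carry this trivialization to a map $\Phi(i):F\to P$. The Smale--Hirsch Theorem says that
\[
\Phi:\Imm(F,M)\to\Map(F,P)
\]
is a weak homotopy equivalence, whichever choices are made. Fix a smooth closed ball $B\subseteq M$.

\begin{lemma}\label{ball}
Some stable $i_0\in\A$ has its image in the interior of $B$.
\end{lemma}

\begin{proof}
Let $i\in\A$. Lifting a null-homotopy of $i$ deforms $\Phi(i)$ to a map lying over the interior of $B$. By the Smale--Hirsch Theorem for this open ball, that map is homotopic to $\Phi(i_0)$ for an immersion $i_0$ into it, which we may take to be stable. By the same theorem for $M$, $i_0\in\A$.
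\end{proof}

Choose a small closed ball in $B$ which meets $i_0(F)$ in a single embedded disc. Identify it, preserving orientations, with the closure of the ball $U$ of Section \ref{refl}, so that the disc is $\{z=0\}$. Then $D\subseteq F$, and extension by $i_0$ makes $X$ a subspace of $\A$, with $\iota=i_0$. We take the metric on $U$ and the trivialization over $D$ to be the standard ones.

\begin{lemma}\label{gen}
$\pi_1(\A,i_0)$ is generated by $L$ and by loops lying in $I_0$.
\end{lemma}

\begin{proof}
Since $\pi_2(GL_3^+)=0$ and $\pi_2(M)=\pi_3(M)=0$, we have $\pi_2(P)=0$, and $\pi_3(P|_U)\to\pi_3(P)$ is onto.

Let $F_0=F-\operatorname{int}D$ and $x_0\in F_0$. Given a loop in $P$ based at $\Phi(i_0)(x_0)$, shrink $B$ towards $i_0(x_0)$, carry the small ball along this loop of frames, and let it grow again. Composing these embeddings of $B$ with $i_0$ gives a loop in $I_0$ whose frame at $x_0$ traces the given element of $\pi_1(P)$. It therefore suffices to consider loops $J$ for which $\Phi(J_t)(x_0)$ is null-homotopic in $P$.

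Now $F_0$ is homotopy equivalent to a wedge of circles and $\pi_2(P)=0$. Hence the loop $\Phi(J_t)|_{F_0}$ is null-homotopic in $\Map(F_0,P)$. By homotopy extension, $\Phi(J)$ can be deformed into the space $Y$ of maps which agree with $\Phi(i_0)$ on $F_0$. We have $\pi_1(Y)=\pi_3(P)$, and $\Phi_*:\pi_1(X)\to\pi_1(Y)$ is the surjection $\pi_3(P|_U)\to\pi_3(P)$. So $J$ is homotopic to a loop in $X$, and by Proposition \ref{loop}, to a power of $L$.
\end{proof}

\begin{lemma}\label{cancel}
$\gamma(L)=0$.
\end{lemma}

\begin{proof}
All CEs of $K$ and $K^*$ lie in $U$, and $\rho$ matches them in pairs, preserving the type and the direction of crossing. We check that matched CEs have the same symbol. The signs agree because $\rho$ respects preferred sides.

Choose all lifts $\hat i$ and $\hat p$ inside one lift of $B$. Then every label is $1\in\pi$, and the degree is $m\cdot1$, where $m$ is the winding number in $B$ about the CE point, after pushing off the sheets. The winding number about the pole $(0,0,2)\in\pa U$ is the same for all members of $X$. We obtain $m$ from it by following a path in $U$ from the pole to the CE point, and counting the sheets crossed according to their preferred sides. Since $\rho$ fixes the pole and preserves this count, the degrees agree.

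Finally, $\rho$ changes the order of the entries of a $Q$ symbol by an odd permutation. But each of the four entries is $1+$ or $1-$, so two of them coincide, and the class in $\C_1$ is unchanged. Thus $\gamma(L)=\gamma(K)-\gamma(K^*)=0$.
\end{proof}

By Proposition \ref{hom}, $\gamma$ defines a homomorphism $\pi_1(\A,i_0)\to\G$. It vanishes on loops in $I_0$, which have no CEs, and so by Lemmas \ref{gen} and \ref{cancel} it is zero. We may therefore define
\[
f(i)=\gamma(J),\qquad J\text{ any generic path from }i_0\text{ to }i\in I_0 .
\]
This is an invariant whose jump at each CE is the value of $\gamma$ on its symbol. That symbol is unchanged when another CE is resolved, so $f\in V_1$. We have proved:

\begin{thm}\label{main}
Suppose that $\A$ is a regular homotopy class of null-homotopic immersions of a closed orientable surface $F$ in an aspherical orientable 3-manifold $M$, and that $\G$ is an Abelian group. Every $\gamma\in\Delta_1$ is the jump function of an invariant $f\in V_1$. That is, $\mu_1$ maps $V_1/V_0$ onto $\Delta_1$.
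\end{thm}

We end by showing that the prime in (\ref{tq}), which is absent from equation (5) of the 2005 preprint of \cite{a}, cannot be omitted. It has no effect when $\pi$ is trivial, since two entries of any $Q$ symbol then coincide. But take $M=S^1\times\R^2$, so that $\pi=\Z$, and take $\G=\Z$. Let $\gamma$ vanish on the types $E,H,T$, and put
\[
\gamma\bigl(Q^{g_1\ep_1,\dots,g_4\ep_4}_d\bigr)=\prod_{j<l}\operatorname{sign}(g_l-g_j).
\]
This function is well defined on $\C_1$, and satisfies (\ref{rev}), (\ref{cusp}), (\ref{et}) and the unprimed form of (\ref{tq}). It also satisfies (\ref{qq}), because the labels of $w_m$ and $w_{m+5}$ differ by a 4-cycle. However, by pushing four fingers of $\hat i$ to four points of one fiber, we find in $\A$ a $TQ$ configuration with four distinct labels. The sum of $\gamma$ around it is $\pm2$, so $\gamma$ is not the jump function of any invariant.

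\end{document}
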